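\documentclass[12pt, oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[a4paper,left=2cm,top=3cm,right=2cm,bottom=2cm]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sym}{S}
\DeclareMathOperator{\tub}{Tub}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\al}{\mathfrak{a}}
\newcommand{\proin}[2]{\left\langle #1, #2 \right\rangle}

\begin{document}

\title[Borel localization for singular Killing foliations]{A short proof of Borel localization for singular Killing foliations}
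\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Caramello's theorem that, up to torsion, the equivariant basic cohomology of a transversely compact, neat singular Killing foliation is that of its closed leaves. Each non-closed leaf provides a closed basic $1$-form on a tube around its closure. From finitely many of these we write down an equivariant cocycle which is supported near the closed leaves and cohomologous to a non-zero polynomial. Multiplication by this cocycle inverts the restriction map up to that polynomial. Good covers, Mayer--Vietoris sequences and the homothetic invariance of the Molino sheaf are not needed. The method also computes the localized cohomology when the foliation is not neat.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The leaf closures of a Killing foliation $(M,\f)$ are swept out by an Abelian Lie algebra $\al$ of transverse Killing fields \cite{molino}. This algebra behaves much like a torus acting on the leaf space, with the union $M^\al$ of the closed leaves in the role of the fixed point set. O.~Goertsches and D.~Töben attached to it the equivariant basic cohomology $H_\al(\f)$, a module over the polynomial ring $R=\sym(\al^*)$, and proved a Borel type localization theorem for regular, transversely oriented $\f$ \cite[Theorem 5.2]{goertsches}. Other transverse actions on regular foliations were treated by Y.~Lin and R.~Sjamaar \cite{lin}.

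For singular foliations the theorem is due to F.~Caramello \cite[Theorems B and 5.12]{caramello}. It assumes that $\f$ is \emph{neat}, meaning that no connected component of $M^\al$ meets two strata of $\f$. The purpose of this note is to give a simpler proof of that result, which comes out in a slightly sharper form. Write $\f^\al=\f|_{M^\al}$ and $S=R\setminus\{0\}$.

\begin{thmx}\label{theoremA}
Let $(M,\f)$ be a neat singular Killing foliation with $M/\f$ compact, and let $i^*\colon H_\al(\f)\to H_\al(\f^\al)$ be the restriction map. There exist a product $p\in S$ of linear forms and an $R$-linear map $e\colon H_\al(\f^\al)\to H_\al(\f)$ such that $e\circ i^*$ and $i^*\circ e$ are both multiplication by $p$. Consequently $\ker i^*$ is the torsion submodule of $H_\al(\f)$, the module $\coker i^*$ is torsion, and
$$S^{-1}i^*\colon S^{-1}H_\al(\f)\longrightarrow S^{-1}H_\al(\f^\al)$$
is an isomorphism.
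\end{thmx}

We prove this as Theorem \ref{theorem: localization}. The proof in \cite{caramello} is a Mayer--Vietoris induction over a cover all of whose intersections retract equivariantly onto leaf closures. Building that cover takes the closure theorem of \cite{alexradeschi}, a stratification by holonomy type, and uniformly normal, transversely convex neighborhoods. Making the retractions equivariant takes a linearization of the Molino sheaf. We replace these steps by one formula. On a tube around the closure of a non-closed leaf there is a closed basic $1$-form $\theta$ whose contractions with $\al$ are constant, given by some $\ell\in\al^*\setminus\{0\}$. With finitely many such tubes, and cutoff functions $\chi_j$ on them,
\begin{equation}\label{eq: eta}
\eta=\prod_{j=1}^m\big((1-\chi_j)\ell_j+d\chi_j\wedge\theta_j\big)
\end{equation}
is a cocycle that is supported near $M^\al$ and cohomologous to $p=\ell_1\cdots\ell_m$. The map $e$ extends a class to a tube around $M^\al$ and multiplies it by $\eta$. It does not matter how the tubes intersect, and no retraction has to be equivariant.

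The algebraic ideas have classical sources. Multiplying classes that vanish on the members of a finite cover is the device behind the topological localization theorem \cite[Chapter III]{hsiang}, and $\eta/p$ is a partition of unity in equivariant cohomology in the spirit of P.-E.~Paradan \cite{paradan}. The usual construction of such a partition starts from the $1$-form metrically dual to the action. That is not directly available here, since the transverse metric jumps at singular leaves, and the forms $\theta_j$ are our substitute. From foliation theory we use only the standard facts listed in Section \ref{section: preliminaries}. What we need about tubes is proved in Section \ref{section: tubes}, and no result of \cite{caramello} is assumed.

Neatness enters only to make $M^\al$ a manifold. If one uses Čech cohomology, it can be dropped:

\begin{thmx}\label{theoremB}
For every singular Killing foliation $(M,\f)$ with $M/\f$ compact,
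$$S^{-1}H_\al(\f)\cong S^{-1}R\otimes \check{H}(M^\al/\f;\mathbb{R}).$$
\end{thmx}

This complement is Theorem \ref{theorem: non neat}, and it plays no part in the proof of Theorem \ref{theoremA}. The closest result we know without neatness is the equality of Euler characteristics $\chi(\f)=\chi(M^\al/\f)$, obtained by Caramello and L.~Ribeiro dos Santos for infinitesimally polar Killing foliations of compact manifolds \cite{caramello2}.

\section{Equivariant basic cohomology of singular Killing foliations}\label{section: preliminaries}

In this section we set up notation and state the parts of Molino's theory that will be used. Everything is smooth, and submanifolds other than leaves are embedded, possibly with components of different dimensions.

\subsection{Preliminaries}

Let $\f$ be a \textit{singular Riemannian foliation} of a complete Riemannian manifold $M$. Thus the vector fields tangent to the leaves, which form a module $\mathfrak{X}(\f)$, span the tangent space $T_x\f$ of the leaf at each $x$, and a geodesic that is orthogonal to one leaf is orthogonal to every leaf it meets. A set is \textit{saturated} if it is a union of leaves. We always assume that $\f$ is \textit{transversely compact}, that is, $M/\f$ is compact. Then $M$ has finitely many components. These can be treated one at a time, so we take $M$ connected.

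A form $\omega$ on a saturated submanifold $N$ is \textit{basic} if both $\omega$ and $d\omega$ are annihilated by contraction with the vectors of $T\f$. We write $\Omega(\f|_N)$ for the algebra of these forms. A vector field is \textit{foliate} if it normalizes $\mathfrak{X}(\f)$, and a \textit{transverse field} $X$ is the class modulo $\mathfrak{X}(\f)$ of a foliate field $\tilde X$. The operators $\iota_X=\iota_{\tilde X}$ and $\mathcal{L}_X=\mathcal{L}_{\tilde X}$ act on basic forms and do not depend on the representative.

\subsection{The structural algebra}

From now on $\f$ is a \textit{singular Killing foliation}: its Molino sheaf is constant and consists of smooth transverse fields. The global sections of the sheaf form the finite-dimensional \textit{structural algebra} $\al$. We will use the following facts.

\begin{enumerate}
\item[(F1)] The distance to a leaf, and hence to any saturated set, is constant along each leaf (see \cite[Section 2]{mendes}).
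\item[(F2)] The \textit{strata}, which are the components of the unions of the leaves of a given dimension, are submanifolds. On each of them $\f$ is a regular Riemannian foliation, so it has a basic transverse metric $\mathrm{g}^T$. The leaves of maximal dimension form the open and dense \textit{regular stratum} \cite[Section 6.2]{molino}.
\item[(F3)] The algebra $\al$ is Abelian and acts on each stratum by transverse Killing fields. Each leaf closure $J$ is a saturated submanifold of a stratum, and $T_xJ=T_x\f+\{\tilde X_x\mid X\in\al\}$ for $x\in J$ \cite[Theorem 5.2, Section 5.5, Lemma 6.4 and Proposition 6.8]{molino}.
\item[(F4)] On local transversals in the regular stratum, the local flow of $X\in\al$ consists, for small times, of $C^1$ limits of holonomy transformations. This is the description of the Molino sheaf by pseudogroups \cite[Appendix D, p.~287]{molino}.
\end{enumerate}

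By (F3), the union $M^\al$ of the closed leaves is the set of points where every $\tilde X$ is tangent to $\f$. The next lemma and its argument come from \cite[Lemma 3.15]{goertsches}, and are also used in \cite{caramello}.

\begin{lemma}\label{lemma: invariance}
If $\omega$ is a basic form on a saturated open set, then $\mathcal{L}_X\omega=0$ for all $X\in\al$.
\end{lemma}

\begin{proof}
On transversals in the regular stratum, $\omega$ is preserved by the holonomy transformations, hence by their $C^1$ limits. So $\mathcal{L}_X\omega$ vanishes at regular points by (F4), and these are dense.
\end{proof}

\subsection{The Cartan complex}

Let $N$ be a saturated open set, or a saturated submanifold contained in $M^\al$. In both cases all basic forms on $N$ are $\al$-invariant. The \textit{Cartan complex} is therefore the whole algebra $C_\al(\f|_N)=R\otimes\Omega(\f|_N)$ of polynomial maps $\al\to\Omega(\f|_N)$, with $\al^*$ in degree $2$. Its differential is the $R$-linear derivation
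$$(d_\al\omega)(X)=d(\omega(X))-\iota_X(\omega(X)),$$
and its cohomology is $H_\al(\f|_N)$. If $N\subset M^\al$ then $\iota_X=0$, so $H_\al(\f|_N)=R\otimes H(\f|_N)$ is a free $R$-module.

\section{Tubes and homotheties}\label{section: tubes}

Throughout this section $N\subset M$ is a non-empty, closed, saturated submanifold. We put $\delta_N=\dist(\cdot,N)$ and $\tub_r(N)=\{\delta_N<r\}$, which is saturated by (F1).

\subsection{Homotheties}

Since $N$ need not be compact, we need a global form of Molino's homothetic lemma \cite[Lemma 6.2]{molino}; for a closed leaf see \cite[Section 3]{mendes}. We give a direct proof. Its second half uses the symplectic pairing of Jacobi fields, a tool familiar in this context from \cite{lytchak}.

\begin{lemma}\label{lemma: tube}
For all small $r>0$ the following hold.
\begin{enumerate}
\item The exponential map is a diffeomorphism from $\{v\in\nu N\mid \|v\|<r\}$ onto $\tub_r(N)$.
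\item For every $t\in\mathbb{R}$, the map $h_t\colon\tub_r(N)\to M$ given by $h_t(\exp v)=\exp(tv)$ satisfies $\dif h_t(T\f)\subset T\f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\delta=\delta_N$. Recall that the cut locus of a closed submanifold of a complete manifold is closed and disjoint from the submanifold, and that (1) holds as soon as $\tub_r(N)$ misses it. A point $y\notin N$ is outside the cut locus exactly when $\delta(z)=\delta(y)+\dist(y,z)$ for some $z\neq y$. This is equivalent to
$$\delta(L)=\delta(y)+\dist(y,L)>\delta(y)\quad\text{for some leaf }L.$$
Indeed, given $z$ take its leaf and use the triangle inequality, and given $L$ take a point $z\in\overline{L}$ nearest to $y$. By (F1) the displayed condition depends only on the leaf of $y$. So the cut locus is closed and saturated, and by transverse compactness $\delta$ has a positive lower bound on it.

(2) The function $f=\delta^2/2$ is smooth and basic on the tube, and $h_t(y)=\exp_y((t-1)\nabla f)$. Fix $y$ and $V\in\mathfrak{X}(\f)$. The geodesic $\gamma(t)=h_t(y)$ is orthogonal to $N$, hence to the leaves. The field $Y(t)=\dif h_t(V_y)$ is the Jacobi field along it with $Y(1)=V_y$ and $Y'(1)=\nabla_{V_y}\nabla f$.

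Given $t_0$ and $w\perp T_{\gamma(t_0)}\f$, let $\gamma_s$ be the geodesic with velocity $\gamma'(t_0)+sw$ at time $t_0$. The Jacobi field $Z$ of this variation has $Z(t_0)=0$ and $Z'(t_0)=w$. Both $\gamma_s'$ and $\nabla f$ are orthogonal to the leaves, so $\proin{\gamma_s'(1)-\nabla f}{V}=0$ at the point $\gamma_s(1)$. The first factor vanishes at $s=0$, and differentiating there gives
$$\proin{Z'(1)-\nabla_{Z(1)}\nabla f}{V_y}=0.$$
As the Hessian of $f$ is symmetric, this says that $\proin{Z'}{Y}-\proin{Z}{Y'}$ vanishes at $t=1$. By the Jacobi equation this expression is constant, and at $t_0$ it equals $\proin{w}{Y(t_0)}$. Hence $Y(t_0)\in T\f$.
\end{proof}

By a \textit{tube} around $N$ we mean $\tub_r(N)$ with $r$ as in the lemma. Its projection $\rho=h_0$ onto $N$ pulls basic forms back to basic forms.

\subsection{The Poincaré lemma}

The inclusion of $N$ in a tube commutes with the operators $\iota_X$ whether or not the homotheties do, and this is all we need. The argument below is the usual comparison of Cartan complexes (cf.\ \cite[Chapter 6]{guillemin}), done by hand.

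\begin{proposition}[Poincaré lemma]\label{proposition: poincare}
If $N\subset M^\al$ and $U$ is a tube around $N$, then the inclusion $k\colon N\to U$ induces an isomorphism $H_\al(\f|_U)\to H_\al(\f|_N)$.
\end{proposition}

\begin{proof}
The map $k^*\colon\Omega(\f|_U)\to\Omega(\f|_N)$ has the right inverse $\rho^*$. If $K$ is its kernel, it is thus enough to show that $(R\otimes K,d_\al)$ is acyclic. The de Rham homotopy operator
$$(Q\omega)(v_1,\dots,v_n)=\int_0^1\omega(\partial_th_t,\dif h_tv_1,\dots,\dif h_tv_n)\,dt$$
satisfies $dQ+Qd=\mathrm{id}-\rho^*k^*$ and $k^*Q=0$. So a closed $\omega\in K$ equals $dQ\omega$. Moreover $Q\omega\in K$, because $T\f$ annihilates $Q\omega$ by Lemma \ref{lemma: tube}, and it annihilates $dQ\omega=\omega$.

Now let $\omega\in R\otimes K$ be $d_\al$-closed. Its component $\omega_n$ of highest form degree is $d$-closed. Hence $\omega-d_\al Q\omega_n$ is a cohomologous cocycle of $R\otimes K$ whose components have form degree less than $n$. Repeating this step we reach $0$.
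\end{proof}

\section{Localization to the closed leaves}

We now construct the cocycle \eqref{eq: eta} and use it to localize, first to a neighborhood of $M^\al$ and then to $M^\al$ itself.

\subsection{An equivariant cutoff}

The key observation is that a non-zero linear form becomes exact near each non-closed leaf.

\begin{lemma}\label{lemma: theta}
Let $L$ be a non-closed leaf and $W$ a tube around $J=\overline{L}$. There exist $\ell\in\al^*\setminus\{0\}$ and a closed basic $1$-form $\theta$ on $W$ such that $\iota_X\theta\equiv\ell(X)$ for all $X\in\al$. In other words, $d_\al\theta=-\ell$.
\end{lemma}

\begin{proof}
Choose $X_0\in\al$ with $\tilde X_0$ not tangent to $L$. Let $\theta_0$ be the restriction to $J$ of the basic $1$-form $\mathrm{g}^T(\tilde X_0,\cdot)$ on the stratum of $L$. Each function $\iota_X\theta_0$ is basic and $L$ is dense in $J$, so it is a constant $\ell(X)$, and $\ell(X_0)>0$. Since $\al$ is Abelian,
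$$d\theta_0(\tilde X,\tilde Y)=-\theta_0([\tilde X,\tilde Y])=0\qquad\text{for } X,Y\in\al,$$
so $d\theta_0=0$ by (F3). Therefore $\theta=\rho^*\theta_0$ is closed and basic. By Lemma \ref{lemma: invariance} we have $d(\iota_X\theta)=\mathcal{L}_X\theta=0$. As $W$ is connected, $\iota_X\theta$ is equal everywhere to its value $\ell(X)$ on $J$.
\end{proof}

\begin{proposition}[Localization to a neighborhood]\label{proposition: neighborhood}
Let $U\supset M^\al$ be a saturated open set, with inclusion $i_U\colon U\to M$. There exist a product $p\in S$ of linear forms and an $R$-linear map $e_U\colon H_\al(\f|_U)\to H_\al(\f)$ such that $e_U\circ i_U^*$ and $i_U^*\circ e_U$ are both multiplication by $p$.
\end{proposition}

\begin{proof}
For a non-closed leaf take $W=\tub_r(J)$, $\theta$ and $\ell$ as in Lemma \ref{lemma: theta}. Let $\chi$ be a smooth function of $\delta_J$ which is $1$ for $\delta_J\leq r/3$ and $0$ for $\delta_J\geq r/2$. Then $\chi\theta$ extends by zero to a basic form on $M$, and
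$$\sigma=\ell+d_\al(\chi\theta)=(1-\chi)\ell+d\chi\wedge\theta$$
is a cocycle of degree $2$ which is cohomologous to $\ell$ and vanishes on $\tub_{r/3}(J)$.

By transverse compactness, finitely many of these smaller tubes cover the closed saturated set $M\setminus U$. Put $\eta=\sigma_1\cdots\sigma_m$ and $p=\ell_1\cdots\ell_m$, the empty product being $1$. Then $\eta$ is a cocycle of even degree, it is cohomologous to $p$, and it vanishes on a neighborhood of $M\setminus U$. Hence $\omega\mapsto\eta\omega$, followed by extension by zero, is an $R$-linear cochain map $C_\al(\f|_U)\to C_\al(\f)$. Let $e_U$ be the induced map. Its composition with $i_U^*$, in either order, is multiplication by $[\eta]=[p]$.
\end{proof}

\subsection{Borel type localization}

The statement of the theorem presupposes that $M^\al$ is a manifold. Let us verify this, using the observation from \cite{caramello} that homotheties preserve closed leaves.

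\begin{lemma}\label{lemma: closed locus}
The set $M^\al$ is closed. If $\f$ is neat, it is a submanifold.
\end{lemma}

\begin{proof}
The tube $W$ of Lemma \ref{lemma: theta} misses $M^\al$, since $\iota_{X_0}\theta$ has no zeros. So $M^\al$ is closed.

Let $L$ be a closed leaf and $\tub_r(L)$ a tube around it. For $0<t\leq1$, the diffeomorphism $h_t\colon\tub_r(L)\to\tub_{tr}(L)$ and its inverse $h_{1/t}$ preserve $T\f$, so $h_t$ maps leaves onto leaves. It maps closed leaves to closed leaves, because a tube contains the closures of its leaves by (F1). Letting $t\to0$, we see that $M^\al\cap\tub_r(L)$ is connected. If $\f$ is neat, this set thus lies in one stratum. There it is locally the preimage, under a submersion defining $\f$, of the common zero set of a family of Killing fields. Such a zero set is a submanifold, being linear in normal coordinates.
\end{proof}

\begin{theorem}[Borel localization]\label{theorem: localization}
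Let $\f$ be a transversely compact, neat singular Killing foliation. There exist a product $p\in S$ of linear forms and an $R$-linear map $e\colon H_\al(\f^\al)\to H_\al(\f)$ with $e\circ i^*=p\cdot\mathrm{id}$ and $i^*\circ e=p\cdot\mathrm{id}$. Moreover $\ker i^*$ is the torsion submodule of $H_\al(\f)$, the module $\coker i^*$ is torsion, and $S^{-1}i^*$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemmas \ref{lemma: closed locus} and \ref{lemma: tube} there is a tube $U$ around $M^\al$ (take $U=\emptyset$ if $M^\al=\emptyset$). We have $i^*=k^*\circ i_U^*$, where $k^*$ is an isomorphism by Proposition \ref{proposition: poincare}. With $p$ and $e_U$ from Proposition \ref{proposition: neighborhood}, the map $e=e_U\circ(k^*)^{-1}$ satisfies both identities. So $p$ annihilates $\ker i^*$ and $\coker i^*$, and $e/p$ is the inverse of $S^{-1}i^*$. Finally, $i^*$ kills every torsion element, because $H_\al(\f^\al)$ is free.
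\end{proof}

\section{An application to foliations that are not neat}

Proposition \ref{proposition: neighborhood} does not require neatness, and Proposition \ref{proposition: poincare} applies to any single closed leaf. In this section we combine them by means of standard sheaf theory, for which we refer to \cite[Chapter II]{godement}.

\begin{theorem}[Localization without neatness]\label{theorem: non neat}
If $\f$ is a transversely compact singular Killing foliation, then $S^{-1}H_\al(\f)\cong S^{-1}R\otimes\check{H}(M^\al/\f;\mathbb{R})$ as vector spaces over $S^{-1}R$.
\end{theorem}

\begin{proof}
By (F1) the leaf closures form a compact metric space $B$, whose open sets correspond to the saturated open sets of $M$ and whose small balls correspond to tubes. By Lemma \ref{lemma: closed locus}, $Z=M^\al/\f$ is closed in $B$. The assignments $U\mapsto C^n_\al(\f|_U)$, for $n\geq0$, form a complex $\mathscr{A}$ of sheaves on $B$. These sheaves are fine, since cutoff functions on tubes around leaf closures yield basic partitions of unity. Hence their restrictions to $Z$ are soft.

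For a closed leaf $L$ we have $C_\al(\f|_L)=R$. So by Proposition \ref{proposition: poincare} the inclusion of the constant sheaf $R$, with zero differential, into $\mathscr{A}|_Z$ is a quasi-isomorphism on every stalk. A bounded below complex of soft sheaves computes hypercohomology, and sections over $Z$ are germs of sections near $Z$. Therefore
$$R\otimes\check{H}(Z;\mathbb{R})\cong H\big(\Gamma(Z,\mathscr{A}|_Z)\big)\cong\varinjlim_{U\supset M^\al}H_\al(\f|_U)$$
as $R$-modules. Localization commutes with direct limits, and by Proposition \ref{proposition: neighborhood} each restriction $S^{-1}H_\al(\f)\to S^{-1}H_\al(\f|_U)$ is an isomorphism.
\end{proof}

\begin{example}
The following is a compact version of \cite[Example 5.10]{caramello}. Let $\lambda$ be irrational and let $\f$ be the foliation of $\mathbb{S}^4\subset\mathbb{C}^2\times\mathbb{R}$ by the orbits of the isometric flow $(e^{\mathrm{i}t}z_1,e^{\mathrm{i}\lambda t}z_2,x)$. Then $M^\al=\{z_1z_2=0\}$ consists of two $2$-spheres meeting at the poles, so $\f$ is not neat. The quotient $M^\al/\f$ is a circle, and therefore $H_\al(\f)$ has rank $2$.
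\end{example}

\end{document}
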